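\documentclass[aps,prb,a4paper,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Universal Floquet Localization at Every Coupling and in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one bounded, zero-mean periodic modulation of the hopping localizes all Floquet states of a tight-binding lattice at every nonzero strength of the on-site potential. This holds for random potentials in every dimension, and for the Aubry--Andr\'e chain and its generalizations at almost every wave number. The localization length is bounded independently of the coupling. The drive is built from hyperbolic-secant pulses, which return a particle to its site with exponentially small error whatever the mismatch of site energies. We also analyze the two protocols for which universal localization was reported numerically. The square wave localizes all sufficiently weak potentials of these kinds, and we find its Aubry--Andr\'e localization length asymptotically. No sinusoidal drive confines a particle uniformly as the potential vanishes.
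\end{abstract}
\maketitle

\paragraph*{\textbf{Introduction}}

In a static lattice, localization \cite{Anderson} depends on the strength of the potential, on the energy and on the dimension. The Aubry--Andr\'e (AA) chain is a metal below a critical coupling \cite{AA}, and the generalized Aubry--Andr\'e (GAA) chain has a mobility edge \cite{GAA}. For weak random potentials in three or more dimensions, a recent preprint gives a proof of absolutely continuous spectrum \cite{AC}. A periodic drive can change this picture. An oscillating force collapses the band of a clean chain \cite{DK}, and at high frequency it enhances the effect of a given random or quasiperiodic potential \cite{HRH,DH}.

Pakrashi, Rajak and Sanyal \cite{PRS} asked whether a drive can localize a lattice completely, whatever its static behavior. They applied a staggered modulation to the hopping $\gamma$ (see also Ref.~\cite{Aditya}). At amplitude $a=\gamma$ and frequency $\omega=2\gamma$ they found numerically that all Floquet states of AA and GAA chains localize, for several couplings and two waveforms. They conjectured that the effect extends to random potentials and higher dimensions. Existing exact results concern other settings. Strong-disorder localization is known to survive suitable driving \cite{SW,DuH}. Sequentially driven bonds give a solvable localized model if the disorder acts only while the hopping is off \cite{Titum}. Nearly decoupled quantum walks localize when multiplied by independent random phases \cite{HJS,JSW}. Analytic quasiperiodic walks localize if their Lyapunov exponent is positive and their transmission never vanishes \cite{WD}. In the present problem the potential acts throughout the period and enters the Floquet operator nonlinearly. Its strength ranges from zero to infinity, and the transmission has zeros.

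In this Letter, we answer the question of Ref.~\cite{PRS} with a proof, and establish the conjectured extension. We keep the frequency $\omega=2\gamma$ and shape the waveform into the pulses of self-induced transparency \cite{RZ,MH}. The resulting drive is chosen once, independently of the coupling $\lambda$, and it localizes the whole spectrum for all $\lambda\neq0$. We then return to the waveforms of Ref.~\cite{PRS}, explain the special frequency, and show that square and sinusoidal drives behave differently at weak coupling. All results are analytic, and the proofs are given in the End Matter and the Supplementary Material.

\paragraph*{\textbf{Model}}

We divide the bonds $\{x,x+e_i\}$ of $\Z^D$ into $2D$ classes, according to the direction $i$ and the parity of $x_i$. Each class pairs all sites into dimers. All classes receive the same waveform with successive delays:
\begin{equation}
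H(t)=\sum_{j=1}^{2D}\big[\gamma+a\mathcal F(t-j\tau)\big]\!\!\sum_{\langle xy\rangle\in\text{class }j}\!\!\big(c_x^\dagger c_y+\text{h.c.}\big)+\sum_xV_xn_x,\qquad \tau=\frac{T}{2D}.
\label{H}
\end{equation}
Here $\mathcal F$ has period $T=2\pi/\omega$ and zero mean, so the time average of $H(t)$ is the undriven Hamiltonian. For $D=1$ and $\mathcal F(t+T/2)=-\mathcal F(t)$, Eq.~(\ref{H}) is the model of Ref.~\cite{PRS}.

We set $\omega=2\gamma$ and take $\tau$ as the unit of time, so that $T=2D$ and $\gamma=\pi/2D$. We let the total hopping $J=\gamma+a\mathcal F$ vanish outside one slot $|t|\le1/2$ of each period. The zero-mean condition then reads $\int J\,dt=\pi$. We study two pulses,
\begin{equation}
\text{square: }J(t)=\pi,\qquad\qquad\text{secant: }J(t)=\nu\kappa\sech\kappa t ,
\end{equation}
where $\kappa\ge4$, and $\nu=1+O(e^{-\kappa/2})$ fixes the area. For $D=1$ the first is the square wave of Ref.~\cite{PRS} at $(a,\omega)=(\gamma,2\gamma)$. The second has peak hopping $(2D/\pi)\nu\kappa\gamma$.

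The classes act one after another, so the Floquet operator is $U=U_{2D}\cdots U_1$. On a dimer $\langle xy\rangle$ of class $j$, put $m=(V_x+V_y)/2$ and $\delta=(V_x-V_y)/2$. There $U_j$ acts as the gate $e^{-im}S(\delta)$, with
\begin{equation}
S(\delta)=\mathcal T e^{-i\int_{-1/2}^{1/2}[\delta\sigma_z+J(t)\sigma_x]dt}
=\begin{pmatrix}r(\delta)&-i\rho(\delta)\\-i\rho(\delta)&r(-\delta)\end{pmatrix},\qquad r(\delta)r(-\delta)+\rho(\delta)^2=1 .
\label{S}
\end{equation}
This form follows from $J(t)=J(-t)$, $\sigma_xS(\delta)\sigma_x=S(-\delta)$ and $\det S=1$. The reflection and transmission amplitudes $r$ and $\rho$ are entire functions of $\delta$. Since $S(0)=-1$, the clean lattice has $U=1$. Below, $C$ and $c$ denote positive constants that may change from line to line.

\paragraph*{\textbf{Exact results}}

A square pulse of area $\pi$ and any width transmits an amplitude $2/3$ at the detuning $\delta=\sqrt5J/2$. Shortening the pulse therefore does not make $\rho$ small for all $\delta$. The untruncated secant pulse, in contrast, transmits nothing at any detuning \cite{RZ}. We need a version of this fact for a finite slot and complex $\delta$.

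\emph{Lemma 1.} Let $\chi(\delta)=\arctan(2\delta/\kappa)$ and $S_0(\delta)=-e^{-i[\delta-2\chi(\delta)]\sigma_z}$. For the secant pulse and $|\im\delta|\le1$,
\begin{equation}
\|S(\delta)-S_0(\delta)\|\le\eta\,\frac{|\delta|}{1+|\delta|^2},\qquad\eta=C\kappa e^{-\kappa/2}.
\label{pulse}
\end{equation}

The matrix $S_0$ is diagonal. The factor $|\delta|$ keeps the residual hopping below the potential as $\lambda\to0$. The decay at large $\delta$ controls the dense resonances of a strong quasiperiodic potential.

\emph{Theorem 1 (random potentials).} Let $D\ge1$ and $V_x=\lambda v_x$, where the $v_x\in[-1,1]$ are independent and have probability densities bounded by $K$. Let $\ell\ge1$, and drive with secant pulses of sharpness $\kappa\ge C_D(\ell+\ln2K)$, where $C_D$ depends only on $D$. Then for every $\lambda\ne0$,
\begin{equation}
\E\,\sup_{n\in\Z}\big|\langle x|U^n|y\rangle\big|\le Ce^{-\ell|x-y|},
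\label{DL}
\end{equation}
with $C$ depending only on $D$, $K$ and $\ell$. With probability one, $U$ has a complete set of exponentially decaying eigenstates.

Equation~(\ref{DL}) says that a wave packet stays confined forever, with no restriction on its quasienergy. The $v_x$ need not be identically distributed. The theorem therefore covers any bounded periodic or quasiperiodic profile, in any dimension, with independent noise of relative size $1/K$. The required drive amplitude grows only as $\ln K$.

In one dimension no noise is needed. Let $V_n=\lambda f(\theta+n\alpha)$, with $f$ real analytic and $1$-periodic. We write $L(\ve)$ for the Lyapunov exponent per site at quasienergy $\ve$, which is the inverse localization length. We assume that $\alpha$ lies in a compact interval $I$, and that at every critical point $\theta_c$ of $f$
\begin{equation}
f''(\theta_c)\ne0,\qquad f(\theta_c\pm\alpha)\ne f(\theta_c)\quad\text{for all }\alpha\in I .
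\label{N}
\end{equation}
The AA potential $f=\cos2\pi\theta$ and the GAA potential $f=2(1-\cos2\pi\theta)/(1+\beta\cos2\pi\theta)$, with $|\beta|<1$, satisfy Eq.~(\ref{N}) for every $I$ that contains no integer.

\emph{Theorem 2 (quasiperiodic chains).} There are $\kappa_0$ and $C$, depending only on $f$ and $I$, with the following property. Drive with secant pulses of sharpness $\kappa\ge\kappa_0$, and put $\ell=\kappa/2-\ln\kappa-C>0$. Then for every $\lambda\ne0$:

(a) $L(\ve)\ge\ell$ for every quasienergy $\ve$ and every irrational $\alpha\in I$.

(b) For every $\theta$ and almost every $\alpha\in I$, $U$ has a complete set of eigenstates, each bounded by a multiple of $e^{-\ell|n|}$.

Thus one drive removes the metallic phase, the critical point and the mobility edge of these chains. The bound on the inverse localization length grows linearly with the drive amplitude.

\paragraph*{\textbf{Perturbative regime}}

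We now turn to the waveforms of Ref.~\cite{PRS}. For the square pulse, with $\Omega=\sqrt{\pi^2+\delta^2}$,
\begin{equation}
r=\cos\Omega-i\delta\frac{\sin\Omega}{\Omega}=-1+O(\delta^3),\qquad
\rho=\pi\frac{\sin\Omega}{\Omega}=-\frac{\delta^2}{2\pi}+O(\delta^4).
\label{sq}
\end{equation}
A weak potential thus produces hopping of order $\lambda^2$ and site energies of order $\lambda$. In a chain these energies are $\lambda\bar f(\theta+n\alpha)$, where $\bar f(\theta)=[f(\theta-\alpha)+2f(\theta)+f(\theta+\alpha)]/4$. Weak coupling in the static model becomes strong coupling in the driven one.

\emph{Theorem 3 (square wave).} (a) For the potentials of Theorem 1 and any $\ell\ge1$, the conclusions of that theorem hold for $0<|\lambda|\le\lambda_0(D,K,\ell)$.

(b) Let $f$ be real analytic, with $\bar f$ nonconstant for all $\alpha\in I$. The conclusions of Theorem 2 hold for $0<|\lambda|\le\lambda_0(f,I)$, with $\ell=\ln(1/|\lambda|)-C$.

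(c) For the AA chain at any irrational $\alpha$, uniformly for $\ve$ in the spectrum,
\begin{equation}
L(\ve)=\ln\frac{16\gamma\cot^2\pi\alpha}{|\lambda|}+o(1),\qquad\lambda\to0 .
\label{Lsq}
\end{equation}

The localization length therefore \emph{shrinks} as the potential weakens. The sinusoidal drive has the opposite behavior.

\emph{Theorem 4 (flat bands).} Let $D=1$, with $a$ and $\omega$ now arbitrary. The clean chain can have flat quasienergy bands only if $2\gamma/\omega$ is an integer. For $\mathcal F=\sin\omega t$ the bands are never flat. For this drive there is a $c>0$ such that, in any sufficiently weak potential $V\neq0$, a particle launched from a site is at some time farther than $c/\|V\|$ from it with probability at least $1/4$.

So $\omega=2\gamma$ is the highest frequency at which any drive of the form (\ref{H}) can freeze the clean chain. At this frequency the sinusoid misses narrowly. Flatness at the zone center requires $4a/\omega=\sqrt6\approx2.449$. Flatness at the zone edge requires a zero of the Bessel function $J_0$, the first of which is near $2.405$. This near coincidence plausibly explains why both waveforms looked alike at the couplings studied in Ref.~\cite{PRS}. The protocol independence reported there cannot hold uniformly as $\lambda\to0$.

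\paragraph*{\textbf{Conclusion}}

In summary, a fixed zero-mean modulation of the hopping localizes every Floquet state at every nonzero coupling. We have proved this for random potentials in all dimensions and for a class of quasiperiodic chains containing the AA and GAA models. The mechanism is the transparency of a full Rabi cycle. The square wave has it near zero detuning, and the secant pulse has it at all detunings.

The results have limits. Our constants are far from optimal. The exceptional wave numbers in Theorem 2(b) may depend on $\lambda$ and $\theta$, so for a prescribed $\alpha$ we prove only part (a). For the square wave we treat only weak coupling. For the sinusoid we do not decide whether extended eigenstates exist. Noise-free quasiperiodic lattices with $D\ge2$ remain open.

The protocol needs control of the tunneling alone, and no knowledge of the potential strength. Disordered optical lattices with modulated tunneling are already available \cite{Arceri}. There, Eq.~(\ref{Lsq}) and Theorem 4 suggest a direct test: as the potential is reduced, the Floquet states should contract under the square wave, while a wave packet should spread ever farther under the sinusoid.

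\section*{End Matter}

In all proofs we take $\lambda>0$, changing the sign of $v$ or $f$ if necessary, and write $\mu=\min(\lambda,1)$.

\section{The secant pulse}

We prove Lemma 1, writing $S(\delta;\nu)$ to display the normalization. For $\nu=1$, direct substitution shows that the Rosen--Zener problem \cite{RZ} is solved by $Q(t)e^{-i\delta t\sigma_z}$, where
\begin{equation}
Q(t)=2\delta/\kappa-i\,(\sigma_z\tanh\kappa t+\sigma_y\sech\kappa t).
\end{equation}
Hence $S(\delta;1)=Q(\tfrac12)e^{-i\delta\sigma_z}Q(-\tfrac12)^{-1}$. The same expression with $Q(\pm\infty)$ is $S_0$. The matrix $Q$ is normal, with eigenvalues $2\delta/\kappa\pm i$, and both have modulus comparable to $1+|\delta|/\kappa$ when $|\im\delta|\le1$. Since $Q(\pm\frac12)-Q(\pm\infty)=O(e^{-\kappa/2})$, we get $\|S(\delta;1)-S_0\|\le C\kappa e^{-\kappa/2}/(1+|\delta|)$.

Next let $\nu$ be complex, with $|\nu|\le3$. In the interaction picture the propagator obeys $\dot W=-i\nu\kappa\sech(\kappa t)e^{2i\delta t\sigma_z}\sigma_xW$, so $\|W\|$ and $\int\|\dot W\|dt$ are bounded. The function $\kappa\sech\kappa t$ has integral $\pi$ and total variation $2\kappa$. Therefore $\int_{-1/2}^t\kappa\sech(\kappa t')e^{2i\delta t'\sigma_z}dt'=O(\kappa/(1+|\delta|))$. Integration by parts gives the same bound for $W-1$, and so for $S(\delta;\nu)-e^{-i\delta\sigma_z}$. Cauchy's estimate in $\nu$ now yields, for the physical value of $\nu$,
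\[
\|S(\delta;\nu)-S(\delta;1)\|\le C|\nu-1|\,\kappa/(1+|\delta|).
\]
Together these bounds prove Eq.~(\ref{pulse}) for $|\delta|\ge1$. Since $S(0)=S_0(0)=-1$, the Schwarz lemma proves it for $|\delta|\le1$.

\section{Random potentials}

We use fractional moments \cite{AM} and a second-moment argument in the manner of Refs.~\cite{Graf,HJS,JSW}. The usual averaging over a multiplicative random phase is unavailable here. We replace it by a bound on the phase of a determinant.

Let $|x|$ be the lattice distance and $R=2D$. Let $n_0$ be the number of sites in a ball of radius $R$, and put $s=1/(6n_0)$ and $\rho_*=\max_{-\lambda\le\delta\le\lambda}|\rho(\delta)|$. We prove the conclusions of Theorem 1 for any pulse with
\begin{equation}
q_0:=n_0(4\pi K)^2\,(6D\rho_*/\mu)^s\le e^{-4R\ell}.
\label{crit}
\end{equation}
The secant pulse has $\rho_*\le\eta\mu$, and the square pulse has $\rho_*\le C\lambda^2$. So Theorems 1 and 3(a) both follow.

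\emph{Three properties of $U$.} For a set of sites $\Lambda$ with projector $P_\Lambda$, and for $|z|<1$, put $U_\Lambda=P_\Lambda UP_\Lambda$ and $G_\Lambda=(1-zU_\Lambda)^{-1}$ on $\Lambda$. We allow $\im V_x\le0$. Then $U$ is a contraction, analytic in each $V_x$, and $\re G_\Lambda\ge1/2$ as an operator.

(i) $U$ has range $R$. The variable $V_x$ affects only those matrix elements whose two indices both lie within distance $R$ of $x$.

(ii) For the physical potential, $|U_{xy}|\le2D\rho_*$ when $x\ne y$. Indeed, each $U_j$ is within $\rho_*$ of a diagonal contraction.

(iii) Let $\Gamma$ be a union of class-1 dimers, and set $V_x=-i\lambda$ on $\Gamma$. Then $\|P_\Gamma G_\Lambda P_\Gamma\|\le3/\mu$. To see this, let $\psi=G_\Lambda\phi$ with $\phi$ supported in $\Gamma\cap\Lambda$. The first gate damps $\Gamma$ by $e^{-\lambda}$, so
\[
\|\psi-\phi\|^2=\|zU_\Lambda\psi\|^2\le\|\psi\|^2-(1-e^{-2\lambda})\|P_\Gamma\psi\|^2 .
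\]
Expanding the left side gives $(1-e^{-2\lambda})\|P_\Gamma\psi\|\le2\|\phi\|$.

We also use an averaging inequality. If $h(V_x)\ge0$ is harmonic in the lower half-plane and continuous up to the real axis, then
\begin{equation}
\E_x\,h\le2\pi K\,h(-i\lambda).
\label{poisson}
\end{equation}
This holds because the Poisson measure at $-i\lambda$ is $dv/[\pi(1+v^2)]$, which is at least $dv/2\pi$ on $[-1,1]$.

\emph{Fractional moments.} For finite $\Lambda$, Cramer's rule gives a sum over self-avoiding paths $p=(x_0,\dots,x_k)$ in $\Lambda$ from $x$ to $y$:
\begin{equation}
G_\Lambda(x,y)=\sum_p\Delta_p\prod_{i=1}^kzU_{x_{i-1}x_i},\qquad
\Delta_p=\frac{\det(1-zU_{\Lambda\setminus p})}{\det(1-zU_\Lambda)}=\det(P_pG_\Lambda P_p).
\label{saw}
\end{equation}
The last determinant is taken on the sites of $p$, and the last equality is Jacobi's identity.

Fix a site $w$, and let $B$ consist of the sites of $\Lambda$ within distance $R$ of $w$. Then
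\[
\det(1-zU_\Lambda)=\det(1-zU_{\Lambda\setminus B})/\det(P_BG_\Lambda P_B).
\]
By (i), the numerator does not depend on $V_w$. The denominator is a product of at most $n_0$ eigenvalues with positive real part. The continuous phase of $\det(1-zU_\Lambda)$ therefore varies by less than $\pi n_0$ as $V_w$ ranges over the closed lower half-plane. The same is true for $\Lambda\setminus p$.

It follows that the analytic function $\phi(V_w)=[\Delta_p(V_w)/\Delta_p(-i\lambda)]^s$ has phase less than $\pi/3$ in modulus, so $|\phi|\le2\re\phi$. Equation~(\ref{poisson}) gives $\E_w|\Delta_p|^s\le4\pi K|\Delta_p(-i\lambda)|^s$. We apply this in turn to the at most $2(k+1)$ sites of the class-1 dimers that meet $p$, and then use (iii):
\[
\E|\Delta_p|^s\le\big[(4\pi K)^2(3/\mu)^s\big]^{k+1}.
\]
In Eq.~(\ref{saw}) there are at most $n_0^k$ contributing paths of $k$ steps, and $k\ge|x-y|/R$. Bounding the hopping factors by (ii) and summing the series in $q_0$, we obtain
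\begin{equation}
\E|G_\Lambda(x,y)|^s\le2(4\pi K)^2(3/\mu)^s\,e^{-4\ell|x-y|}.
\label{fm}
\end{equation}
Fatou's lemma extends this bound to infinite $\Lambda$.

\emph{Dynamics.} Let $G=G_{\Z^D}$ and $\psi=G|y\rangle$. Unitarity gives $(1-|z|^2)\|\psi\|^2=2\re G(y,y)-1$. Let $y'$ be the class-1 partner of $y$. By Eq.~(\ref{poisson}) and (iii), the average of $\re G(y,y)$ over $V_y$ and $V_{y'}$ is at most $C/\mu$.

Now let $B$ be the ball of radius $R+1$ about $y$. Outside $B$ we have $\psi=zG_{B^c}P_{B^c}UP_B\psi$. For $x\notin B$ this gives
\[
|\psi_x|\le X\|\psi\|,\qquad X=\sum_{w\in B}|\langle x|G_{B^c}P_{B^c}U|w\rangle| .
\]
By (i), $X$ does not depend on $V_y$ or $V_{y'}$. By (ii) and Eq.~(\ref{fm}), $\E X^s\le Ce^{-4\ell|x-y|}$. Also $|\psi_x|^2\le\min(1,X^2)\|\psi\|^2\le X^s\|\psi\|^2$. Averaging first over $V_y$ and $V_{y'}$, we find
\begin{equation}
(1-|z|^2)\,\E|G(x,y)|^2\le(C/\mu)\,e^{-4\ell|x-y|}.
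\label{second}
\end{equation}
For $x\in B$ this follows directly from $|\psi_x|\le\|\psi\|$.

The operator $(1-|z|^2)G^\dagger G$ is the Poisson kernel of $U$. So for every continuous function $\varphi$ on the circle with $|\varphi|\le1$,
\[
|\langle x|\varphi(U)|y\rangle|\le\liminf_{|z|\to1}\,(1-|z|^2)\int\frac{d\arg z}{2\pi}\sum_w|G(w,x)|\,|G(w,y)| .
\]
Since $\|U-1\|\le2D\lambda$, only an arc of length $C\mu$ contributes in the limit. Its length cancels the factor $1/\mu$ in Eq.~(\ref{second}). Fatou's lemma and the Cauchy--Schwarz inequality give
\[
\E\sup_\varphi|\langle x|\varphi(U)|y\rangle|\le C\sum_we^{-2\ell(|w-x|+|w-y|)}\le Ce^{-\ell|x-y|}.
\]
This contains Eq.~(\ref{DL}). It also shows that, almost surely, the total variation of the spectral measure between $x$ and $y$ decays exponentially in $x$. Every spectral projection of $|y\rangle$ then decays exponentially. The RAGE theorem, by which continuous spectrum leaves every finite region in time average, excludes continuous spectrum.

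\section*{Supplementary Material}

\subsection{Analysis by transfer matrices}

We prove Theorem 2(a) by complexifying the phase \cite{SS} and using convexity \cite{Avila}. Reference~\cite{Zhang} gives related positivity results for fixed analytic Szeg\H{o} cocycles. The difficulty here is uniformity in $\lambda$. In this section, constants depend only on $f$ and $I$, and $\langle\cdot\rangle$ is the average over $\re\theta$.

\subsubsection{Reduction to a recurrence}

Let $U\psi=e^{-2i\ve}\psi$. Site $n$ carries two amplitudes, $\psi_n$ and $e^{i\ve}(U_1\psi)_n$. Call $\xi_n$ the one entering the gate on the bond $(n,n+1)$, and $\zeta_n$ the one leaving it. A subscript $n$ on $m$, $\delta$, $r$ or $\rho$ refers to this bond. With $u_n=e^{i(m_n-\ve)}$, the eigenvalue equation is $u_n(\zeta_n,\xi_{n+1})^T=S(\delta_n)(\xi_n,\zeta_{n+1})^T$. For $\Psi_n=(\xi_n,\zeta_n)^T$ it implies, even when $\rho_n=0$,
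\begin{equation}
\rho_n\Psi_{n+1}=iA_n\Psi_n,\qquad\rho_n\Psi_n=i\adj(A_n)\Psi_{n+1},\qquad
A_n=\begin{pmatrix}-1/u_n&r(-\delta_n)\\-r(\delta_n)&u_n\end{pmatrix},
\label{tm}
\end{equation}
where $\adj$ is the adjugate. With $A^{(N)}=A_{N-1}\cdots A_0$,
\begin{equation}
L(\ve)=\lim_{N\to\infty}N^{-1}\langle\ln\|A^{(N)}\|\rangle-\langle\ln|\rho|\rangle .
\label{LE}
\end{equation}
Consider an orbit $(\xi_{n+1},\zeta_{n+1})^T=A_n(\xi_n,\zeta_n)^T$ of the unnormalized matrices. Eliminating $\xi_n=(u_n\zeta_n-\zeta_{n+1})/r_n$ and setting $Z_n=\zeta_n/(u_0\cdots u_{n-1})$ gives
\begin{equation}
Z_{n+1}=g_nZ_n+w_n\rho_{n-1}^2Z_{n-1},\qquad w_n=\frac{r_n}{r_{n-1}u_{n-1}u_n},\qquad g_n=1-w_n .
\label{rec}
\end{equation}
Each coefficient is an analytic function of $\theta+n\alpha$.

\emph{Lemma 2.} Let $y,M>0$. Suppose that $|u|^{\pm1},|r|^{\pm1}\le C$ and $|g|,|\rho|\le CM$ in the strip $|\im\theta|\le2y$. Suppose also that on the line $\im\theta=y$,
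\begin{equation}
|w_n\rho_{n-1}^2|\le\tfrac14|g_ng_{n-1}|,\qquad\langle\ln|g|\rangle\ge\ln M-C .
\label{dom}
\end{equation}
Then there are $C_1$, depending only on $C$, and $C_M$, depending only on $C$ and $M$, such that for all $N$
\begin{equation}
\|A^{(N)}\|\le C_M(e^{C_1}M)^N\ \text{ in the strip},\qquad
\langle\ln\|A^{(N)}\|\rangle\ge N(\ln M-C_1)-C_M\ \text{ for real }\theta .
\label{two}
\end{equation}

\emph{Proof.} The upper bound follows from Eq.~(\ref{rec}). On the line, start from $Z_0=1$ and $Z_1=g_0$. By Eq.~(\ref{dom}) and induction, $|Z_{n+1}/(g_nZ_n)-1|\le1/2$. This gives the lower bound at height $y$. The function $\Phi(y)=\langle\ln\|A^{(N)}(\cdot+iy)\|\rangle$ is an average of a subharmonic function and is convex. Hence $\Phi(0)\ge2\Phi(y)-\Phi(2y)$, which gives the lower bound on the real axis. $\square$

\subsubsection{Choice of the complex line}

We verify these hypotheses for the secant pulse, with $M=\mu+\dist(\ve,\pi\Z)$. Put $h(\theta)=[f(\theta)-f(\theta+\alpha)]/2$, so that $\delta_n=\lambda h(\theta+n\alpha)$. Replacing $S$ by $S_0$ turns $w$ into
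\begin{equation}
w^0=e^{-2i(\lambda\tilde f-\ve)},\qquad
\tilde f(\theta)=f(\theta)-\frac{\chi(\lambda h(\theta))-\chi(\lambda h(\theta-\alpha))}{\lambda}.
\end{equation}
Let $y_0=c_0/(1+\lambda)$, with $c_0$ small, and note that $\lambda y_0$ is comparable to $\mu$. In the strip $|\im\theta|\le4y_0$ we have $|\im\delta|\le1$. There Lemma 1 applies, $|u|^{\pm1}$ and $|r|^{\pm1}$ are bounded for large $\kappa$, and $|\chi'|\le8/\kappa$. So $\tilde f-f$ and its derivative are $O(1/\kappa)$ in the strip, uniformly in $\lambda$.

By Eq.~(\ref{N}), each critical point of $f$ is the center of a complex disc of fixed radius on which $h(\theta)$ and $h(\theta-\alpha)$ both satisfy $|h|\ge c$ and $|\im h|\le|\re h|$. In this sector $\chi$ is analytic and $|\chi(\delta)|\le2|\delta|/\kappa$. So $\tilde f-f=O(1/\kappa)$ on the whole disc. Cauchy's estimates give the same bound for three derivatives on a smaller disc.

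For large $\kappa$, a fixed real interval about each $\theta_c$ therefore contains one critical point $\theta_*$ of $\tilde f$. On that interval $|\tilde f''|\ge c$ and $|\tilde f'(\theta)|\ge c|\theta-\theta_*|$. We call these the critical intervals. Define $\Delta(\theta)=y_0+|\theta-\theta_*|$ on them and $\Delta=1$ elsewhere, so that $\langle\ln\Delta\rangle\ge-C$. We claim that for each $\ve$ there is a $y\in[y_0,2y_0]$ with
\begin{equation}
\dist\big(\lambda\tilde f(\theta+iy)-\ve,\ \pi\Z\big)\ge c\,\mu\,\Delta(\theta)\quad\text{for all real }\theta .
\label{line}
\end{equation}

To choose $y$, let $y^2$ run over $[y_0^2,4y_0^2]$. The quantity $\lambda[\tilde f(\theta_*)-\tilde f''(\theta_*)y^2/2]-\ve$ then sweeps linearly an interval whose length is comparable to $\lambda y_0^2\ll1$. There are finitely many critical points. So some $y$ keeps all these quantities at least $c_1\lambda y_0^2$ away from $\pi\Z$, with $c_1$ independent of $c_0$. We now check three cases, with $c_2$ a small constant.

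(1) Outside the critical intervals $|f'|\ge c$, so $|\im\tilde f(\theta+iy)|\ge cy$.

(2) Inside them, $\im\tilde f(\theta+iy)=y\tilde f'(\theta)+O(y^3)$. If $|\theta-\theta_*|\ge c_2y$, this has modulus at least $cy|\theta-\theta_*|$.

(3) If $|\theta-\theta_*|\le c_2y$, then $\re\tilde f(\theta+iy)=\tilde f(\theta_*)-\tilde f''(\theta_*)y^2/2+O(c_2^2y^2+y^3)$. The error is less than $c_1y_0^2/2$.

The constants are fixed in the order $c_1$, $c_2$, $c_0$, $\kappa_0$. This proves Eq.~(\ref{line}). Since $\im(\lambda\tilde f)$ is bounded, $|1-w^0|\ge c\mu\Delta$ on the line.

It remains to restore the true gate. The error in Eq.~(\ref{pulse}) is at most $C\eta\mu$ throughout the strip. If a site lies in a critical interval, both adjacent bonds have $|\delta|$ comparable to $\lambda$. Their errors are then at most $C\eta\lambda/(1+\lambda^2)\le C\eta\mu y_0$. In every case, on the line, the errors on both bonds adjacent to site $n$ are at most $C\eta|1-w_n^0|$. For small $\eta$ we conclude that
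\[
|g_n|\ge\tfrac12|1-w_n^0|,\qquad|w_n\rho_{n-1}^2|\le C\eta^2|g_ng_{n-1}| .
\]

For $\lambda\ge1$, $M$ is comparable to $1$. For $\lambda\le1$, the distance in Eq.~(\ref{line}) equals $\dist(\ve,\pi\Z)+O(\lambda)$ throughout the strip. In both cases $|g|\le CM$ in the strip and $|g|\ge cM\Delta$ on the line. Lemma 2 therefore applies, for every $\alpha\in I$. Since $|\rho|\le C\eta\mu$, Eq.~(\ref{LE}) gives $L(\ve)\ge\ln(1/\eta)-C$. This is Theorem 2(a).

\subsection{Analysis of resonances}

We prove Theorem 2(b) by the scheme of Bourgain and Goldstein \cite{BG,Bbook}. We give the argument in full because $\rho$ has zeros and $A$ depends explicitly on $\alpha$.

Fix $\lambda$, $\kappa$ and $\theta$. Unnumbered constants may now depend on them. Since $\|U-1\|\le2\|V\|$, the spectrum lies, modulo $\pi$, well inside an interval $\mathcal E$ centered at zero. We can choose $\mathcal E$ so that $M/\mu$ is bounded, in terms of $f$ and $I$ alone, on the interval twice as long. Put $\cA_N=\mu^{-N}A^{(N)}$ and use Hilbert--Schmidt norms. After enlarging $C_1=C_1(f,I)$, Eq.~(\ref{two}) gives $\|\cA_N\|\le Ce^{C_1N}$ in a strip, and $\langle\ln\|\cA_N\|\rangle\ge-C_1N$ for large $N$. Define
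\[
\ell_1=\ln\big(\mu/\sup_\theta|\rho|\big)-15C_1 .
\]
For large $\kappa$ we have $\ell_1\ge16C_1$. We call a phase $\theta'$ \emph{resonant} if $\|\cA_{2N}(\theta'-N\alpha)\|\le e^{-13C_1N}$, and a site $n$ resonant if $\theta+n\alpha$ is. Throughout, $N$ is large.

\emph{Step 1: decay at nonresonant sites.} Let $X,Y$ be $2\times2$ matrices and $v$ a vector. Inserting the projectors onto $v$ and its orthogonal complement between $X$ and $Y$ gives
\[
\|v\|\,\|XY\|\le\|Xv\|\,\|Y\|+\|X\|\,\|\adj(Y)v\| .
\]
Take $v=\Psi_n$, and let $X$ and $Y$ be the blocks $\cA_N$ to the right and left of $n$. By Eq.~(\ref{tm}), at a nonresonant site
\begin{equation}
\|\Psi_n\|\le e^{-\ell_1N}\max_\pm\|\Psi_{n\pm N}\| .
\label{mid}
\end{equation}

\emph{Step 2: resonant phases are rare.} Call $\alpha$ admissible if $|\alpha-p/q|\le q^{-2}$ for a reduced fraction with $N^{1/5}\le q\le N^{1/2}$. We claim that for such $\alpha$
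\begin{equation}
\mes\{\theta':\|\cA_{2N}(\theta')\|\le e^{-12C_1N}\}\le Ce^{-cN^{1/5}}.
\label{ldt}
\end{equation}
The function $\varphi=\max\{(4N)^{-1}\ln\|\cA_{4N}\|,-2C_1\}$ is bounded and subharmonic in a strip. The Fourier coefficients of such a function obey $|\hat\varphi(k)|\le C/|k|$ \cite[Chap.~4]{Bbook}. Its mean is at least $-C_1$. If $\theta'$ belongs to the set in Eq.~(\ref{ldt}), submultiplicativity gives $\varphi(\theta'-j\alpha)=-2C_1$ for $0\le j\le2N$. So the Fej\'er average
\[
\sum_{|j|<N}\frac{N-|j|}{N^2}\,\varphi(\theta'-N\alpha+j\alpha)
\]
is at least $C_1$ below its mean.

This average multiplies $\hat\varphi(k)$ by a factor of modulus at most $\min\{1,[2N\dist(k\alpha,\Z)]^{-2}\}$. For $0<|k|\le q/2$ the factor is at most $q^{-2}$. Over any $\lfloor q/2\rfloor$ consecutive values of $k$ the points $k\alpha$ are $1/2q$-separated, so the factors sum to at most $C$. For small $c$, the modes $0<|k|\le e^{cq}$ thus contribute at most $C[q^{-2}\ln q+(1+cq)/q]\le C_1/2$. The remaining modes have squared $L^2$ norm at most $Ce^{-cq}$. Chebyshev's inequality gives Eq.~(\ref{ldt}).

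\emph{Step 3: the quasienergy is close to a local level.} Almost every $\alpha$ satisfies $\dist(k\alpha,\Z)\ge c'/k^2$ for all $k\neq0$ and some $c'>0$. Fix $c'$ and call these $\alpha$ Diophantine. By their continued fractions, they are admissible for all large $N$.

By Sch'nol's theorem, almost every $\ve$ with respect to the spectral measure of a finite-range unitary has a nonzero solution with $\|\Psi_n\|\le C(1+|n|)$. It suffices to show that each such solution decays exponentially.

The analytic continuation of $\|\cA_{2N}\|^2-e^{-26C_1N}$ is at most $e^{CN}$ in a strip, and at least $e^{-CN}$ at some real point. By Jensen's formula, the resonant phases form at most $CN$ intervals. By Eq.~(\ref{ldt}) and the Diophantine condition, each interval contains at most one orbit point with $|n|\le2N^2$. Hence there are nonresonant sites $n_\pm$ with $N^2\le\pm n_\pm\le2N^2$, and $\|\Psi_{n_\pm}\|\le CN^2e^{-\ell_1N}$.

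Let $U'$ be the Floquet operator of the open chain on $[n_-,n_+]$. The truncated solution is an approximate eigenvector of $U'$. So $U'$ has a quasienergy $\ve'$ within $CN^2e^{-\ell_1N}$ of $\ve$. The product rule gives $\|\partial_\ve\cA_{2N}\|\le CNe^{2C_1N}$. Any phase resonant for $\ve$ therefore has $\|\cA_{2N}\|\le2e^{-13C_1N}$ at $\ve'$.

\emph{Step 4: exclusion of distant resonances.} For each choice of $n_\pm$, consider $|\det(e^{-2i\ve'}-U')|^2$ and $\|\cA_{2N}(\theta'-N\alpha)\|^2$ as functions of $(\alpha,\ve')\in I\times\mathcal E$. They extend analytically to a complex neighborhood of width $cN^{-2}$, where they are bounded by $e^{CN^2}$. Truncating their Chebyshev series gives real polynomials $p_1$ and $p_2$, of degree at most $N^C$, that approximate them within $e^{-N^5}$.

Let $\cS$ be the set of pairs $(\alpha,\theta')$, with $\alpha\in I$ admissible, such that $p_1\le e^{-N^5}$ and $p_2\le e^{-25C_1N}$ for some $n_\pm$ and some $\ve'\in\mathcal E$. By Step 3, $(\alpha,\theta+n\alpha)\in\cS$ whenever $n$ is resonant.

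The set $\cS$ is small. The condition on $p_1$ puts $\ve'$ within $Ce^{-N^2}$ of one of $CN^6$ local levels determined by $\alpha$. At that level $\|\cA_{2N}(\theta'-N\alpha)\|\le e^{-12C_1N}$. So Eq.~(\ref{ldt}) gives $\mes\cS\le CN^6e^{-cN^{1/5}}$.

The sections of $\cS$ are simple. A planar set defined by polynomial inequalities of total degree $d$ has $O(d^2)$ components \cite{Milnor}, and projection does not increase this number. So each section $\cS_{\theta'}\subset I$ consists of at most $N^{C_2}$ intervals.

Put $N_1=N^{C_2+2}$. The Diophantine $\alpha$ for which $(\alpha,\theta+n\alpha)\in\cS$ for some $N_1\le|n|\le N_1^2$ have measure at most
\[
\int_0^1d\theta'\sum_{N_1\le|n|\le N_1^2}\frac1{|n|}\,\#\{\text{Diophantine }\alpha\in\cS_{\theta'}:\theta+n\alpha\equiv\theta'\} .
\]
Suppose $\mes\cS_{\theta'}\le(\mes\cS)^{1/2}$. Then each interval of $\cS_{\theta'}$ contributes at most one pair $(\alpha,n)$. Indeed, a second pair $(\alpha',n')$ would give $\dist((n-n')\alpha,\Z)\le N_1^2(\mes\cS)^{1/2}$, which forces $n=n'$ and then $\alpha=\alpha'$. The integrand is then at most $N^{-2}$. The other $\theta'$ have measure at most $(\mes\cS)^{1/2}$, and there the integrand is at most $CN_1^2$.

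The total is summable in $N$. By the Borel--Cantelli lemma, for almost every $\alpha$ and all large $N$, no site with $N_1\le|n|\le N_1^2$ is resonant. The exceptional set of $\alpha$ does not depend on $\ve$.

\emph{Step 5: iteration.} Every large $|n|$ lies in $[N_1^{3/2},2N_1^{3/2}]$ for some $N$. We may iterate Eq.~(\ref{mid}) at least $(|n|-N_1)/N-1$ times without leaving the nonresonant range. This gives $\|\Psi_n\|\le e^{-(\ell_1-1)|n|}$. Since $\ell_1\ge\ln(1/\eta)-C(f,I)$, Theorem 2(b) follows.

\subsection{Analysis of the square and sinusoidal drives}

\subsubsection{Square wave}

Fix a small $y_0$, independent of $\lambda$. In the strip $|\im\theta|\le4y_0$, Eq.~(\ref{sq}) gives
\[
w=e^{-2i(\lambda\bar f-\ve)}\,[1+O(\lambda^3)],\qquad\rho=O(\lambda^2).
\]
For each $\alpha\in I$ and real $E$, the function $\bar f-E$ has finitely many zeros per period in the strip. So it has none on some line with $y\in[y_0,2y_0]$. By compactness in $(\alpha,E)$, the line can be chosen so that $|\bar f-E|\ge c$ uniformly, as in Ref.~\cite{SS}. Reduce $\ve$ to $[-\pi/2,\pi/2]$ and take $E=\ve/\lambda$. With $M=\lambda+|\ve|$, we get $|g|\ge cM$ on the line and $|g|\le CM$ in the strip. For small $\lambda$, Lemma 2 applies and gives $L\ge\ln(1/\lambda)-C$. The analysis of resonances used only Eq.~(\ref{two}), the bound on $\|U-1\|$ and $\ell_1\ge16C_1$, so it applies unchanged. This proves Theorem 3(b).

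For the AA chain, $\bar f=\cos^2(\pi\alpha)\cos2\pi\theta$. The operator $U$ is within $O(\lambda^2)$ of the diagonal operator $e^{-2i\lambda\bar f}$. On the spectrum, therefore, $\ve=\lambda E\cos^2\pi\alpha$ with $|E|\le1+O(\lambda)$. On any fixed line $y\ne0$,
\[
|g|=2\lambda\cos^2(\pi\alpha)\,|\cos2\pi\theta-E|\,[1+O(\lambda)],\qquad\langle\ln|\cos2\pi\theta-E|\rangle=2\pi|y|-\ln2 .
\]
Here $|w_n\rho_{n-1}^2/(g_ng_{n-1})|=O(\lambda^2)$. The induction of Lemma 2 then gives $Z_{n+1}/Z_n=g_n[1+O(\lambda^2)]$ for an open set of initial vectors. So $A^{(N)}$ grows at the rate $\ln(\lambda\cos^2\pi\alpha)+2\pi|y|+o(1)$ on this line.

Convexity bounds the rate on the real axis from above, using the heights $\pm y$, and from below, using $y$ and $2y$. As $y$ is arbitrary, that rate is $\ln(\lambda\cos^2\pi\alpha)+o(1)$. Finally, $\delta=\lambda\sin(\pi\alpha)\sin(2\pi\theta+\pi\alpha)$, so $\langle\ln|\rho|\rangle=\ln[\lambda^2\sin^2(\pi\alpha)/8\pi]+o(1)$. Equation~(\ref{LE}) and $8\pi=16\gamma$ give Eq.~(\ref{Lsq}).

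\subsubsection{Sinusoidal drive}

Let $J_e(t)$ and $J_o(t)$ be the hoppings on even and odd bonds, each with mean $\gamma$. The clean Bloch Hamiltonian is
\[
H_k=(J_e+J_o)\cos k\,\sigma_x+(J_e-J_o)\sin k\,\sigma_y ,
\]
and its Floquet operator $U_k$ lies in $SU(2)$. We have $U_{\pi/2}=1$, so flat bands require $U_k=1$ for all $k$. Since $U_0=e^{-2i\gamma T\sigma_x}$, this forces $\omega=2\gamma/j$ with $j$ a positive integer.

For the sinusoid, $J_e+J_o=2\gamma$ and $J_e-J_o=2a\sin\omega t$. Near $k=0$, second-order perturbation theory gives the diagonal element of $U_k$ in the state $\sigma_x=1$ as
\[
1+i\gamma Tk^2\Big[1-\frac{8a^2}{16\gamma^2-\omega^2}\Big]+O(k^4).
\]
Flatness thus requires $(4a/\omega)^2=8j^2-2$. Near $k=\pi/2$, first-order perturbation theory gives
\[
U_k=1-2i\gamma T\cos k\;J_0(4a/\omega)\,e^{4ia\sigma_y/\omega}\sigma_x+O(\cos^2k).
\]
Flatness thus also requires $J_0(\sqrt{8j^2-2})=0$. This is impossible, because $J_0$ takes transcendental values at nonzero algebraic arguments \cite{Siegel}.

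The trace of $U_k$ is therefore analytic and nonconstant, and the group velocity is nonzero for almost every $k$. For a translation-invariant walk, the displacement divided by the number of periods $n$ converges in distribution to the group velocity \cite{AVWW}. For some $c>0$ and all large $n$, the clean packet thus lies beyond distance $cn$ with probability at least $1/2$. A potential changes the state by at most $nT\|V\|$ in norm. Taking $n=\lfloor1/(8T\|V\|)\rfloor$ leaves probability at least $(2^{-1/2}-1/8)^2>1/4$ beyond that distance. This proves Theorem 4.

\end{document}
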